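\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[width=6.4in,height=8.7in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\pr}{pr}
\newcommand{\C}{\mathbb C}
\newcommand{\Bp}{\mathbb B_+}
\newcommand{\Ac}{\mathscr A}
\newcommand{\Kc}{\mathscr K}
\newcommand{\Oc}{\mathscr O}
\newcommand{\Uc}{\mathscr U}
\newcommand{\Yc}{\mathscr Y}
\newcommand{\bs}{\mathbf s}
\newcommand{\bT}{\mathbf T}
\newcommand{\bo}{\boldsymbol\omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathfrak m}

\begin{document}

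\title[Approximation by complete intersections]{Approximation of products of curvature currents by complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the curvature currents of $m$ pseudo-effective line bundles on a projective manifold, and assume only that their Lelong upper level sets are in general position. We prove that their product, taken in the sense of Dinh--Sibony densities, is a limit of normalized complete intersections, after an ample twist of sublinear size. No local boundedness or strict positivity of the metrics is required. The twist can be removed when the augmented base loci are in general position, but not for all big line bundles. This extends the approximation theorems of Coman, Marinescu and Nguy\^en.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We first recall the approximation problem and what is known about it. We then state our results and outline their proofs.

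\subsection{Background}

Let $X$ be a projective manifold of dimension $n$ and let $2\le m\le n$. Fix a very ample line bundle $A$, with the Fubini--Study metric given by a basis of $H^0(X,A)$, and let $\omega$ be its curvature form. We use $d^c=\frac1{2\pi i}(\partial-\overline\partial)$. Positive currents are strongly positive, and their mass $\|\cdot\|$ is computed with $\omega$.

For $1\le k\le m$ let $(L_k,h_k)$ be a \emph{pseudo-effective} line bundle. This means that the local weights of the singular metric $h_k$ are plurisubharmonic (psh). We write $T_k=c_1(L_k,h_k)$. Analytic sets are \emph{in general position} if any $i$ of them meet in codimension at least $i$. Given line bundles $F_1,\ldots,F_m$, let $\Ac^p(F_1,\ldots,F_m)$ be the set of currents
\[
p^{-m}[\bs=0]:=p^{-m}[s_1=0]\wedge\ldots\wedge[s_m=0],\qquad s_k\in H^0(X,L_k^p\otimes F_k),
\]
for which the sets $\{s_k=0\}$ are in general position. We write $\Ac^p(F)$ if all $F_k$ equal $F$, and $\Ac^p$ if they are trivial.

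The problem is to approximate the product of $T_1,\ldots,T_m$ by such cycles. For a single current it goes back to Demailly \cite{D82}. In higher bidegree, Babaee and Huh \cite{BH} showed that a positive closed current with integral class need not be a limit of effective cycles. Coman and Marinescu \cite{CM} approximated the classically defined powers $c_1(L,h)^m$ when $L$ is ample. They also treated certain big $L$, using averages of complete intersections. The closest result to ours is due to Coman, Marinescu and Nguy\^en \cite[Theorem 1.1]{CMN}. It says that $T_1\wedge\ldots\wedge T_m$ is a limit of currents in $\Ac^{p_j}$, for some $p_j\to\infty$, provided that:
\begin{itemize}
\item[(i)] $h_k$ is locally bounded outside an analytic set $\Sigma_k$;
\item[(ii)] $L_k$ has a second metric $g_k$, locally bounded outside $\Sigma_k$, with $c_1(L_k,g_k)\ge\eps\omega$;
\item[(iii)] $\Sigma_1,\ldots,\Sigma_m$ are in general position.
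\end{itemize}
Their Theorems 1.2 and 1.3 use $\Ac^p(K_X)$ and let the positivity of $g_k$ degenerate along $\Sigma_k$. In exchange, the metrics must be continuous outside $\Sigma_k$, and either $m=2$ or $\codim\Sigma_k\ge m$ for all $k$. In all three theorems the bundles are big.

Products of currents exist far beyond (i) and (iii). Let $\pi$ be the projection of the normal bundle of the diagonal $\Delta\simeq X$ in $X^m$. Dinh and Sibony \cite{DS} define the \emph{density currents} of $T_1,\ldots,T_m$ as the limits of dilations of $T_1\otimes\ldots\otimes T_m$ normal to $\Delta$. We call a current $R$ on $X$ a \emph{density product} of $T_1,\ldots,T_m$ if $\pi^*R$ is a density current. If there is no other density current, $R$ is the Dinh--Sibony product $T_1\curlywedge\ldots\curlywedge T_m$. This notion includes the products of Bedford--Taylor, Demailly and Forn\ae ss--Sibony \cite{KV}, the products in the B\l ocki--Cegrell class \cite{HKV}, and the non-pluripolar products of full mass in K\"ahler classes \cite{Vu}.

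\subsection{Approximation results}

For an irreducible subvariety $Y\subset X$, let $\nu(T_k,Y)=\inf_{x\in Y}\nu(T_k,x)$ be the generic Lelong number, and set $J(Y)=\{k:\nu(T_k,Y)>0\}$. Our only assumption on the metrics is
\begin{equation}\label{L}
\#J(Y)\le\codim Y\quad\text{for every irreducible subvariety }Y\subset X.\tag{L}
\end{equation}
By Siu's theorem, \eqref{L} says that the sets $\{\nu(T_k,\cdot)\ge c\}$ are in general position for each $c>0$. It holds, for instance, for arbitrary currents with zero Lelong numbers. It is also forced by the existence of the product and of its partial products (Proposition \ref{P:density}).

\begin{theorem}\label{T:main}
Let $(L_k,h_k)$, $1\le k\le m$, be pseudo-effective line bundles on $X$ satisfying \eqref{L}. Then $T_1,\ldots,T_m$ have a density product. For every density product $R$ there are integers $a_p\ge0$ with $a_p/p\to0$, and currents $R_p\in\Ac^p(A^{a_p})$, such that $R_p\to R$ weakly as $p\to\infty$.

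In particular this holds for $R=T_1\curlywedge\ldots\curlywedge T_m$ whenever this product exists.
\end{theorem}

Some twist is unavoidable, since the powers of $L_k$ may have no sections. It can be removed under a condition on the bundles alone. Let $\Bp(L)=\bigcap_{p\ge1}\Bs(L^p\otimes A^{-1})$ be the augmented base locus of $L$.

\begin{theorem}\label{T:big}
In the setting of Theorem \ref{T:main}, let $R$ be a density product. The following are equivalent:
\begin{itemize}
\item[(a)] $\Bp(L_1),\ldots,\Bp(L_m)$ are in general position;
\item[(b)] for all line bundles $F_1,\ldots,F_m$ there are currents $R_p\in\Ac^p(F_1,\ldots,F_m)$, defined for all large $p$, with $R_p\to R$.
\end{itemize}
\end{theorem}

The following special case contains Theorems 1.1, 1.2 and 1.3 of \cite{CMN}.

\begin{corollary}\label{C:CMN}
Let $X$ be a compact K\"ahler manifold and let $\Sigma_1,\ldots,\Sigma_m$ be analytic subsets in general position. Let $g_k,h_k$ be positively curved metrics on $L_k$, locally bounded outside $\Sigma_k$. Assume that $c_1(L_k,g_k)$ is strictly positive near each point of $X\setminus\Sigma_k$. Then assertion {\rm(b)} holds for $R=T_1\wedge\ldots\wedge T_m$.
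\end{corollary}

One might hope that no twist is needed as soon as the bundles are big and complete intersections exist. This is false.

\begin{proposition}\label{P:example}
There is a projective threefold with big line bundles $L_1,L_2$ and positively curved metrics $h_1,h_2$ satisfying {\rm(i)} and {\rm(iii)}, such that $\Ac^p\neq\emptyset$ for all $p$, but $T_1\wedge T_2$ is not in the closure of $\bigcup_p\Ac^p$.
\end{proposition}

We do not know whether the sequence $a_p$ in Theorem \ref{T:main} can always be taken bounded. Our cycles are not zero sets of random $L^2$ sections, and we make no equidistribution claim.

\subsection{Organization of the article}

If a product is continuous along decreasing sequences of weights, one can regularize the metrics and apply \cite{CMN}. Density products have no such continuity in general. They are limits of products of local convolutions at a scale $\eps$, and these convolutions do not patch to positive currents. We therefore sort their mass according to the smallest subvariety $Y$ that lies at a distance polynomial in $\eps$. We approximate each part on a branched cover of $Y$, and then assemble a single complete intersection which dominates all the parts. A comparison of masses finishes the proof. The sorting is inspired by the hybrid limits of measures in \cite{BJ}.

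Section \ref{S:dom} states the domination theorem and deduces our results from it. The next two sections contain the tools. Section \ref{S:Berg} concerns Bergman kernels and density currents, and Section \ref{S:alg} constructs complete intersections. The mass is sorted in Section \ref{S:loc}, and the domination theorem is proved in Section \ref{S:proof}.

\section{Domination implies approximation}\label{S:dom}

We use two standard facts throughout. First, a proper intersection cycle depends continuously, as a current, on its equations. Second, if the base loci of several linear systems are in general position, then so are their generic members. For this form of Bertini's theorem see \cite[Proposition 3.2]{CMN16}.

Let $b$ be the integer of Lemma \ref{L:Berg} below, which depends only on $(X,A)$.

\begin{theorem}\label{T:dom}
Assume \eqref{L}, let $R$ be a density product, and let $\kappa\in(0,1)$ be rational. For every large $q$ there are a current $S$ in the closure of $\bigcup_{l\ge1}\Ac^{ql}(A^{bl})$ and a positive current $R'$ such that
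\[
R\le(1+\kappa)^{m+1}S+R',\qquad\|R'\|\le3\kappa.
\]
\end{theorem}

In this section we assume Theorem \ref{T:dom} and the results of Section \ref{S:Berg}.

\begin{proof}[Proof of Theorem \ref{T:main}]
Density products exist by Proposition \ref{P:density}, and their cohomology class is $c_1(L_1)\cdots c_1(L_m)$. Hence $\|S\|=\|R\|+O(1/q)$ in Theorem \ref{T:dom}. The positive current $(1+\kappa)^{m+1}S+R'-R$ thus has mass $O(\kappa+1/q)$. It follows that
\begin{equation}\label{e:sub}
R\text{ is a limit of currents }p^{-m}[\bs=0]\in\Ac^p(A^a)\text{ with }a/p\to0.
\end{equation}

Fix one of these currents. Choose $a'$ such that $L_k^r\otimes A^{a'}$ is very ample for all $k$ and $0\le r<p$. Write a large integer $P$ as $ip+r$ with $0\le r<p$, and take generic sections $t_k$ of $L_k^r\otimes A^{a'}$. The sections $s_k^it_k$ define an element of $\Ac^P(A^{ia+a'})$. As $P\to\infty$ it tends to $p^{-m}[\bs=0]$, and $(ia+a')/P\to a/p$. The weak topology is metrizable on positive currents of bounded mass, so a diagonal argument concludes the proof.
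\end{proof}

\begin{proof}[Proof of Theorem \ref{T:big}]
Every section of $L_k^p\otimes A^{-1}$ vanishes on $\Bp(L_k)$, so (b) implies (a).

Assume (a). By noetherianity there is $p_0$ with $\Bs(L_k^{p_0}\otimes A^{-1})=\Bp(L_k)$ for all $k$. Dividing $P$ by $p_0$ with remainder, we find an integer $e$ such that
\[
\Bs(L_k^P\otimes F_k\otimes A^{-a})\subset\Bp(L_k)\quad\text{whenever }a\ge0\text{ and }P\ge e(a+1).
\]
Fix a current as in \eqref{e:sub}. Replacing the $s_k$ by a common power, we may assume that $p_0$ divides $p$. Then $\Bs(L_k^p\otimes A^a)\subset\Bp(L_k)$. For large $P$ put $i=\lfloor(P-e)/(p+ea)\rfloor$, so that $P-ip\ge e(ia+1)$. Choose generic sections
\[
s_k'\in H^0(X,L_k^p\otimes A^a),\qquad t_k\in H^0(X,L_k^{P-ip}\otimes F_k\otimes A^{-ia}),
\]
with $s_k'\to s_k$ as $P\to\infty$. Apply Bertini's theorem to each of the $2^m$ ways of selecting $s'_k$ or $t_k$. It shows that the sections $(s_k')^it_k$ define a current $R_P\in\Ac^P(F_1,\ldots,F_m)$. We have $R_P\ge(i/P)^m[\bs'=0]$, and the two masses differ by $O(a/p)+o(1)$. So every limit point of $R_P$ differs from $p^{-m}[\bs=0]$ by a current of mass $O(a/p)$. Now (b) follows from \eqref{e:sub} by a diagonal argument.
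\end{proof}

\begin{proof}[Proof of Corollary \ref{C:CMN}]
Let $x\notin\Sigma_k$. Add to the weight of $g_k$ a small multiple of a cut-off of $\log|z-x|$. This gives a positively curved metric with weight $\beta\log|z-x|+O(1)$ near $x$, where $\beta>0$. As in the proof of \cite[Theorem 3.1]{CMN}, the $L^2$ estimates show that $L_k^p\otimes K_X$ generates $1$-jets at $x$ for large $p$. So $X$ is Moishezon and K\"ahler, hence projective.

Fix $i\ge1$. By Nadel's vanishing theorem, $(L_k^i\otimes A)^p$ generates jets of order $\lfloor\beta ip\rfloor-n$ at $x$ for large $p$. Recall from \cite[Theorem 6.2, Proposition 6.6]{ELMNP} that the moving Seshadri constant at $x$ is homogeneous and continuous on the real N\'eron--Severi space. It vanishes when $x\in\Bp$, and for big bundles it equals the asymptotic rate of jet generation. It is thus at least $\beta$ for $c_1(L_k)+c_1(A)/i$, and hence for $c_1(L_k)$. This proves $\Bp(L_k)\subset\Sigma_k$.

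Condition \eqref{L} holds because $\nu(T_k,\cdot)=0$ outside $\Sigma_k$. Finally, $T_1\wedge\ldots\wedge T_m$ is the Dinh--Sibony product by \cite[Theorem 1.1]{KV}. So Theorem \ref{T:big} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:example}]
We use ruled varieties, in the manner of Cutkosky \cite{Cu}. Let $N$ be a non-torsion line bundle of degree $0$ on an elliptic curve. Let $S$ be the ruled surface compactifying $N$, and let $C$ be its zero section. The flat metric on $N$ gives a smooth semipositive form $\frac12dd^c\log(1+|\xi|^2)$ in the class of $C$. Since $N^i$ has no sections for $i\ge1$, the only divisor in $|pC|$ is $pC$.

Let $B$ be very ample on $S$, and let $\varpi:X\to S$ be the $\mathbb P^1$-bundle compactifying $B^{-1}$. Denote its zero section by $D\simeq S$ and its section at infinity by $D_\infty$. The bundle $\Oc(D_\infty)$ is big, globally generated, and trivial on $D$. Put
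\[
L_1=\Oc(D_\infty+D),\qquad L_2=\Oc(D_\infty+\varpi^{-1}C).
\]
Take $T_2$ smooth and semipositive, and take $T_1$ equal to $[D]$ plus a smooth semipositive form. Then (i) and (iii) hold with $\Sigma_1=D$ and $\Sigma_2=\emptyset$. Adding generic members of $|pD_\infty|$ to $pD$ and to $p\,\varpi^{-1}C$ shows that $\Ac^p\ne\emptyset$.

Let $p^{-2}[\bs=0]\in\Ac^p$. Since $\Oc(pD_\infty+iD)|_D=B^{-i}$, the section $s_1$ vanishes to order at least $p$ along $D$. So $s_2|_D\not\equiv0$, and its divisor is $pC$. Hence $p^{-2}[\bs=0]\ge[C]$, where $C$ is viewed in $D$. But $T_1\wedge T_2$ has no mass on $C$.
\end{proof}

\section{Bergman kernel functions and density currents}\label{S:Berg}

We begin with Demailly's approximation \cite{D92}, in its global form. For $q\ge1$ let $(\sigma_{k,i})_i$ be an orthonormal basis of the space of $L^2$ holomorphic sections of $L_k^q\otimes A^{b-1}$. Let $Z_k$ be its base locus and $P_k$ its Bergman kernel function, that is, the sum of the squared pointwise norms of the $\sigma_{k,i}$. Put $\beta_k=\frac1{2q}\log P_k$. These objects depend on $q$.

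\begin{lemma}\label{L:Berg}
There is an integer $b\ge2$, depending only on $(X,A)$, such that for every $q$:
\begin{itemize}
\item[(a)] $\beta_k\ge-C_q$ almost everywhere;
\item[(b)] $\{\nu(T_k,\cdot)\ge n/q\}\subset Z_k\subset\{\nu(T_k,\cdot)\ge1/q\}$;
\item[(c)] the mean of $\beta_k$ for a probability measure of density $O(\eps^{-2n})$ is at most $\frac nq\log\frac1\eps+C_q$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x$ be a point where the weight of $h_k$ is finite. Apply the Ohsawa--Takegoshi theorem on a ball around $x$, cut off, and solve $\overline\partial$ with a logarithmic pole at $x$. For large $b$ the bundle $A^{b-1}$ supplies the required curvature. We get a section of length $1$ at $x$ whose $L^2$ norm is bounded independently of $x$. This is (a).

For large $b$, Siu's uniform global generation theorem says that the $\sigma_{k,i}$ generate the multiplier ideal of $h_k^q$. So (b) is Skoda's integrability criterion. See \cite[Chapters 5, 6, 13]{D12} for these results. Assertion (c) follows from Jensen's inequality, since $P_k$ is integrable.
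\end{proof}

By (b), condition \eqref{L} implies that $Z_1,\ldots,Z_m$ are in general position.

Put $M_k=L_k^q\otimes A^b$. Let $\Phi_k$ be the tuple of products of the $\sigma_{k,i}$ with the chosen basis of $H^0(X,A)$. It defines a rational map to a projective space, also denoted by $\Phi_k$, which embeds $X\setminus Z_k$. Its Fubini--Study current is
\begin{equation}\label{e:Gamma}
\Gamma_k:=dd^c\log|\Phi_k|=qT_k+b\,\omega+q\,dd^c\beta_k .
\end{equation}
Let $E_k^l\subset H^0(X,M_k^l)$ be the space of homogeneous polynomials of degree $l$ in $\Phi_k$. It contains $\sigma^l\cdot\mathrm{Sym}^lH^0(X,A)$ for every linear combination $\sigma$ of the $\sigma_{k,i}$. This gives a separation property:
\begin{itemize}
\item[(S)] Let $Z$ be an algebraic set, and let $V_1,\ldots,V_s$ be irreducible subvarieties not contained in $Z\cup Z_k$. For every large $l$, some element of $E_k^l$ vanishes on $Z$ but does not vanish identically on any $V_i$.
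\end{itemize}

We turn to density currents. Put $\bT=T_1\otimes\ldots\otimes T_m$. Near a point of $\Delta$ use the coordinates $x=x_m$ and $y=(x_k-x_m)_{k<m}$, and set $A_\lambda(x,y)=(x,\lambda y)$. We need the following results of \cite[Lemma 3.4, Proposition 4.4, Theorem 4.6, Section 5]{DS}; see also \cite[Section 2]{SV}. Density currents exist. Each density current $\bT_\infty$ is, in all such charts, the limit of $(A_{\lambda_j})_*\bT$ along one sequence $\lambda_j\to\infty$. If $\bT_\infty\wedge\pi^*\omega^{n-m+1}=0$, then $\bT_\infty=\pi^*R$ for a positive closed current $R$ of class $\{T_1\}\cdots\{T_m\}$.

Suppose that $\bT_\infty=\pi^*R$, and put $\eps_j=1/|\lambda_j|$. Let $\chi$ be a radial smoothing kernel supported in the unit ball. If $T_k=dd^cu_k$ in a chart of $X$, then
\begin{equation}\label{e:conv}
dd^c(u_1*\chi_{\eps_j})\wedge\ldots\wedge dd^c(u_m*\chi_{\eps_j})\longrightarrow R .
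\end{equation}
Indeed, as in \cite{KV}, Fubini's theorem shows that the value of the left side on a test form $\Psi$ equals the value of $(A_{\lambda_j})_*\bT$ on
\[
\Big(\int\Psi(x-\zeta/\lambda_j)\,\chi(\zeta)\prod_{k<m}\chi(y_k+\zeta)\,dV(\zeta)\Big)\wedge dV(y).
\]
These forms converge smoothly to a test form whose integral along the fibres of $\pi$ is $\Psi$.

The next auxiliary result explains the role of \eqref{L}. Related criteria appear in \cite{HKV,Vu}.

\begin{proposition}\label{P:density}
If \eqref{L} holds, every density current of $T_1,\ldots,T_m$ has the form $\pi^*R$. Conversely, if every subfamily has a density product, then \eqref{L} holds.
\end{proposition}

\begin{proof}
Let $R_J$ be a density product of $(T_k)_{k\in J}$. Lelong numbers are invariant under $A_\lambda$ and upper semicontinuous under weak limits. Hence $\nu(R_J,x)\ge\prod_{k\in J}\nu(T_k,x)$. Taking $J=J(Y)$, Siu's theorem gives $\codim Y\ge\#J(Y)$.

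Now assume \eqref{L}. Let $\bo$ be the product K\"ahler form on $X^m$, and let $N=n(m-1)$. Let $\mathfrak d$ be a tuple of sections of $(A\boxtimes\ldots\boxtimes A)^e$ generating the ideal of $\Delta$, with pointwise norm $|\mathfrak d|\le1/2$. For small $\eps$ put
\[
\Lambda=\log(1/\eps),\qquad\rho_\eps=\tfrac12\log(|\mathfrak d|^2+\eps^2)\le0,\qquad\Omega_\eps=(e+1)\bo+dd^c\rho_\eps\ge\bo.
\]
Near $\Delta$, the form $\Omega_\eps$ is comparable to $dd^c\big(|x|^2+|y|^2+\log(|y|^2+\eps^2)\big)$, uniformly in $\eps$. Indeed, both are restrictions to $X^m\times\{\eps\}$ of K\"ahler forms on open subsets of the blow-up of $X^m\times\C$ along $\Delta\times\{0\}$. We claim that
\begin{equation}\label{e:o}
\int(-\rho_\eps)\,\bT\wedge\Omega_\eps^{N-1}\wedge\bo^{n-m+1}=o(\Lambda).
\end{equation}

The integral increases if each $T_k$ is replaced by $T_k+\frac bq\omega$. Next replace these currents by $\Gamma_k/q$, one at a time. By \eqref{e:Gamma}, Lemma \ref{L:Berg}(a) and integration by parts, the $k$-th replacement changes the integral by at most
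\[
C\int(\beta_k(x_k)+C_q)\,d\mu_\eps,\qquad\mu_\eps=S\wedge\Omega_\eps^N\wedge\bo^{n-m+1}.
\]
Here $S$ is the tensor product of the other $m-1$ currents. The mass of $\mu_\eps$ is cohomological, so it is bounded independently of $\eps$ and $q$. In product charts, a translation of $x_k$ by at most $\eps$ preserves $S$ and changes $\Omega_\eps$ by a bounded factor. So, up to a constant factor, we may replace $\beta_k+C_q$ by its means on balls of radius $\eps$. By Lemma \ref{L:Berg}(c), the total change is at most $C\Lambda/q+C_q'$, with $C$ independent of $q$.

After all the replacements, the integral is bounded as $\eps\to0$. To see this, recall Demailly's theorem \cite[Theorem 2.5, Proposition 2.9]{D93}. If the unbounded loci of psh functions $v_1,\ldots,v_s$ are in general position, then $v_1dd^cv_2\wedge\ldots\wedge dd^cv_s$ has locally finite mass and is continuous along decreasing sequences. Here the loci are $N$ copies of $\Delta$ and the sets $\{x_k\in Z_k\}$. They are in general position because the $Z_k$ are. As $q$ is arbitrary, \eqref{e:o} follows.

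On $\{|y|\le C\eps\}$ we have $-\rho_\eps\ge\Lambda/2$ and $\Omega_\eps\gtrsim dd^c(|x|^2+\eps^{-2}|y|^2)$. Dilating, we deduce from \eqref{e:o} that
\[
\bT_\infty\wedge\pi^*\omega^{n-m+1}\wedge\big(dd^c(|x|^2+|y|^2)\big)^{N-1}=0.
\]
Hence $\bT_\infty\wedge\pi^*\omega^{n-m+1}=0$.
\end{proof}

\section{Complete intersections and branched covers}\label{S:alg}

In this section $q$ is fixed and $Z_1,\ldots,Z_m$ are in general position. For an irreducible subvariety $Y$ put
\[
J=\{k:Y\subset Z_k\},\qquad I=\{1,\ldots,m\}\setminus J,\qquad c=\codim Y,\qquad r=\#I.
\]
We call $Y$ \emph{balanced} if $\#J=c$. In that case $r\le\dim Y$, and we set
\[
\mu_Y=\inf\,l^{-c}\mult_Y(\mathbf f).
\]
The infimum is taken over all $l\ge1$ and all $\mathbf f=(f_k)_{k\in J}$ with $f_k\in E_k^l$, such that $Y$ is a component of $\{\mathbf f=0\}$. Here $\mult_Y$ is the coefficient of $Y$ in the intersection cycle, and $\mu_X=1$. Such tuples exist by Bertini's theorem. Each $f_k$ vanishes to order at least $l$ along $Y$, so $1\le\mu_Y<\infty$.

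Let $Y$ be balanced, and let $Y^\circ$ be a non-empty Zariski open subset of $Y\setminus\bigcup_{k\in I}Z_k$. Consider sections $s_k\in E_k^{l_k}$, $k\in I$, which cut $Y^\circ$ properly one after the other. We denote by $[Y;\bs]$ the closure of their intersection cycle on $Y^\circ$, divided by $\prod l_k$. This current does not change if the $s_k$ are replaced by powers. If all $A^e\otimes M_k^{-1}$ are ample, induction on $r$ gives $\|[Y;\bs]\|\le e^r\deg Y$.

Let $\Kc(Y^\circ)$ be the set of positive currents on $X$, closed or not, which are dominated by a weak limit of currents $[Y;\bs]$. By the mass bound, this set is weakly closed.

Our first lemma brings complete intersections down from a cover of $Y$. Its tools, norms and universal denominators, are classical.

\begin{lemma}\label{L:descent}
Let $W$ be a projective manifold, possibly disconnected. Let $\varpi:W\to Y$ be a morphism of total degree $D$, surjective and generically finite on each component. Assume that $\Phi_k\circ\varpi$ is a morphism for $k\in I$, and put $N_k=(\Phi_k\circ\varpi)^*\Oc(1)$. If $\gamma_k\in c_1(N_k)$ are positive closed currents with continuous potentials, then
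\[
D^{-1}\varpi_*\Big(\bigwedge_{k\in I}\gamma_k\Big)\in\Kc(Y^\circ).
\]
\end{lemma}

\begin{proof}
The case $r=0$ is clear, so let $I=\{1,\ldots,r\}$ with $r\ge1$. The $N_k$ are nef and big. By Kodaira's lemma, $N_k^e=B_k\otimes\Oc(D_k)$ with $B_k$ ample and $D_k$ effective. Let $\omega_k\in c_1(B_k)$ be K\"ahler forms. Apply \cite[Theorem 1.1]{CMN}, on each component of $W$, to the ample bundles $N_k^t\otimes B_k$ and the currents $t\gamma_k+\omega_k$, with $t$ large. We obtain sections $\sigma_k$ of $(N_k^t\otimes B_k)^p$ such that $l^{-r}\bigwedge_k[\sigma_k=0]$, with $l=p(t+e)$, is as close to $\bigwedge_k\gamma_k$ as we wish.

Replace the $\sigma_k$ by powers and perturb them. We may then assume that each $W_k=\{\sigma_1=\ldots=\sigma_k=0\}$ is a transverse intersection. We may also assume that $\varpi$ is generically finite on each component of $W_k$, and that no component lies in $\bigcup_iD_i\cup\varpi^{-1}(Y\setminus Y^\circ)$. Set $W_0=W$. Multiplying $\sigma_k$ by the canonical section of $\Oc(pD_k)$ gives a section $\sigma_k'$ of $N_k^l$.

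Fix $\theta\in(0,1)$. We construct $s_k\in E_k^{l_k}$ by induction, in such a way that the partial intersections satisfy
\begin{equation}\label{e:ind}
[Y;s_1,\ldots,s_k]\ge\theta^kD^{-1}l^{-k}\varpi_*[W_k].
\end{equation}
This is clear for $k=0$. Assume it for $k-1$, and write $\varpi_*[W_{k-1}]=\sum n_V[V]$ with $n_V\ge1$. Let $W^V$ be the union of the components of $W_{k-1}$ that map onto $V$. Let $\sigma_V$ be the norm of $\sigma'_k$ under $W^V\to V$. It is a rational section of $M_k^{ln_V}$ on $V$. By \cite[Proposition 1.4]{Fu}, its divisor on $V\cap Y^\circ$ is effective and dominates $\varpi_*[W^V\cap W_k]$.

We have $|\sigma_V|\le C|\Phi_k|^{ln_V}$, and $\Phi_k$ is birational on $V$. So $\sigma_V$ is a locally bounded homogeneous rational function on the affine cone over $\overline{\Phi_k(V)}$. It is therefore integral over the coordinate ring of this cone. A non-zero homogeneous element of the conductor gives $\xi_V\in E_k^{e'}$, not identically zero on $V$, with the following property: for every $i\ge1$, the section $\xi_V\sigma_V^i$ is the restriction of an element of $E_k^{e'+iln_V}$.

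Multiply $\xi_V$ and these extensions by a fixed section given by (S). We can thus arrange that the extensions vanish on all other components of $[Y;s_1,\ldots,s_{k-1}]$, and that $e'$ is independent of $V$.

Let $i$ be a large common multiple of the $n_V$, and put $l_k=e'+il$. Let $s_k$ be the sum of the extensions of the $\xi_V\sigma_V^{i/n_V}$. For each remaining component of $[Y;s_1,\ldots,s_{k-1}]$, add to $s_k$ an element of $E_k^{l_k}$ that vanishes on every component except that one. Then $s_k$ cuts all components properly, and on $Y^\circ$ we have
\[
n_V[V]\wedge[s_k=0]\ge i\,\varpi_*[W^V\cap W_k].
\]
Since $i/l_k\to1/l$, we get \eqref{e:ind} for large $i$. Taking $k=r$ and $\theta\to1$ proves the lemma.
\end{proof}

Next we treat analytic covers of an open subset of $Y$. We make them algebraic by approximating Weierstrass polynomials, a device familiar from Nash approximation (compare \cite{Bi}).

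Let $H=\{s_H=0\}$ with $s_H\in H^0(X,A^e)$, and let $\tau=1/|s_H|_A$. Assume that $Y\setminus H$ is smooth, non-empty and contained in $Y^\circ$. Let $U$ be a non-empty open sublevel set of $\tau$ in $Y\setminus H$. Let $B\subset\C^c$ be a ball, and let $\pr:U\times B\to U$ be the projection.

\begin{lemma}\label{L:transfer}
For $k\in I$, let $\ell_k$ be a potential of $\Gamma_k/q$ on $U$, and let $v_k$ be a bounded smooth psh function on $U\times B$. Assume that $v_k(y,w)<\ell_k(y)$ whenever $y$ lies outside some compact subset of $U$. Put $G=\{v_k>\ell_k\text{ for all }k\in I\}$.

Let $W$ be an effective analytic cycle of codimension $c$ in $U\times B$, proper over $U$ and of degree $D\ge1$ over each component of $U$. Then
\[
q^rD^{-1}\pr_*\Big(\one_G\,[W]\wedge\bigwedge_{k\in I}dd^cv_k\Big)\in\Kc(Y^\circ).
\]
\end{lemma}

\begin{proof}
We may assume $r\ge1$. Write $W=\sum W_i$, repeating the irreducible components according to their multiplicities. Choose a generic linear form $\lambda$ on $\C^c$ and generic bounded constants $c_i$. Counting points with their branching multiplicities, put
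\[
P(y,t)=\prod_i\ \prod_{(y,w)\in W_i}\big(t-\lambda(w)-c_i\big).
\]
This is a monic polynomial of degree $D$ with bounded coefficients in $\Oc(U)$. Its discriminant does not vanish identically on any component of $U$. Let $\mathfrak e$ be a non-zero constant multiple of the discriminant with $|\mathfrak e|\le1$. Over $\{\mathfrak e\ne0\}$, the spaces $\bigsqcup W_i$ and $\{P=0\}$ are isomorphic unramified covers.

Fix $\theta>0$ and put
\[
\psi_k=\max(v_k+\theta\log|\mathfrak e|,\ \ell_k)-\ell_k .
\]
These functions vanish outside the preimage of a compact subset of $U\cap\{\mathfrak e\ne0\}$. Let $U_1\Subset U\cap\{\mathfrak e\neq0\}$ be a non-empty open neighborhood of that compact set.

The function $\log\tau$ is a psh exhaustion of the affine manifold $Y\setminus H$, so $U$ is Runge in it. We can therefore approximate $P$, uniformly over $U_1$, by a monic polynomial $P'$ whose coefficients are regular on $Y\setminus H$. For $P'$ close enough to $P$, matching nearest roots identifies $\{P'=0\}$ with $\{P=0\}$ over $U_1$.

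Let $\varpi:W'\to Y$ be a smooth projective model of $\{P'=0\}$, unchanged over $U_1$, on which the $\Phi_k\circ\varpi$, $k\in I$, are morphisms. It has degree $D$. Transport $\psi_k$ to $\varpi^{-1}(U_1)$ and extend it by zero. The currents
\[
\gamma_k=(\Phi_k\circ\varpi)^*\omega_{\rm FS}+q\,dd^c\psi_k
\]
are positive and have continuous potentials. They equal $q\,dd^cv_k$ at the points of $\bigsqcup W_i$ that lie in $G_\theta=\{\psi_k>0\text{ for all }k\in I\}$. So Lemma \ref{L:descent} gives the assertion with $G_\theta$ in place of $G$. As $\theta\to0$, the sets $G_\theta$ increase to $G\setminus\{\mathfrak e=0\}$, and $[W]$ has no mass on $\{\mathfrak e=0\}$.
\end{proof}

Finally, the contributions of different subvarieties can be combined. Let $\Yc$ be a finite set of balanced subvarieties. For $Y\in\Yc$ write $I_Y$ for its index set $I$, and put
\begin{equation}\label{e:Ycirc}
Y^\circ=Y\setminus\Big(\bigcup_{k\in I_Y}Z_k\ \cup\bigcup_{Y'\in\Yc,\ Y'\not\supset Y}Y'\Big).
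\end{equation}
These sets are non-empty and pairwise disjoint.

\begin{proposition}\label{P:glue}
Let $Q_Y\in\Kc(Y^\circ)$ for $Y\in\Yc$. Then $q^{-m}\sum_Y\mu_YQ_Y$ is dominated by a current in the closure of $\bigcup_l\Ac^{ql}(A^{bl})$.
\end{proposition}

\begin{proof}
By compactness we may assume that $Q_Y=[Y;\bs^Y]$. For $k\in I_Y$, use (S) to choose $\xi_{k,Y}\in E_k^e$ which vanishes on every $Y'\in\Yc$ with $Y'\not\supset Y$, but on no component of $Q_Y$. Taking powers, we may assume that all $s_k^Y$ have the same degree $l$, as large as we wish. For small $t\ne0$ set
\[
s_k=\sum_{Y:\ k\in I_Y}t^{\codim Y}\xi_{k,Y}\,s_k^Y+t^{n+1}s_k'\ \in E_k^{l+e}.
\]
Here the $s'_k=s'_k(t)$ are bounded and generic, so that the sets $\{s_k=0\}$ are in general position. The definition of $\mu_Y$ and the disjointness of the $Y^\circ$ give
\[
[\bs=0]\ge\sum_{Y\in\Yc}(l+e)^{\codim Y}\mu_Y\,\one_{Y^\circ}\Big([Y]\wedge\bigwedge_{k\in I_Y}[s_k=0]\Big).
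\]

The section $\xi_{k,Y'}$ vanishes on $Y$ unless $Y'\subset Y$. So for $k\in I_Y$ we have $t^{-\codim Y}s_k|_Y\to\xi_{k,Y}s_k^Y|_Y$ as $t\to0$. On $Y^\circ\setminus\bigcup_k\{\xi_{k,Y}=0\}$ the limiting intersection is proper, and this set carries all the mass of $Q_Y$. Hence every limit point of $(l+e)^{-m}[\bs=0]$ as $t\to0$ dominates $\big(\frac l{l+e}\big)^m\sum_Y\mu_YQ_Y$. It remains to divide by $q^m$ and let $l\to\infty$.
\end{proof}

\section{Distribution of mass near subvarieties}\label{S:loc}

From now on \eqref{L} holds and $R$ is a density product. We take $\eps_j$ as in \eqref{e:conv} and put $\Lambda_j=\log(1/\eps_j)$.

We first record some polynomial estimates. Let $H=\{s_H=0\}$ with $s_H\in H^0(X,A^e)$, scaled so that $\tau=1/|s_H|_A\ge2$. A regular function on $X\setminus H$ is bounded by a power of $\tau$. By the Nullstellensatz, a tuple of regular functions without common zeros is bounded below by a power of $1/\tau$. If $\zeta:X\setminus H\to\C^n$ is regular and \'etale, the vector fields $\partial/\partial\zeta_i$ are regular. Integrating them gives, for $C$ large:
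\begin{itemize}
\item[(P)] Each $x\in X\setminus H$ has a neighborhood $D_x$ which $\zeta$ maps biholomorphically onto the ball of radius $\tau(x)^{-C}$ about $\zeta(x)$. On $D_x$ the function $\log\tau$ varies by at most $1$, and $\tau^{-C}\omega\le dd^c|\zeta|^2\le\tau^C\omega$.
\end{itemize}

Choose such a hypersurface $H_0$, with function $\tau_0$, so that:
\begin{itemize}
\item $R$ has no mass on $H_0$;
\item $A$ and the $L_k$ have algebraic frames on $X_0=X\setminus H_0$;
\item there is a regular \'etale map $z:X_0\to\C^n$.
\end{itemize}
To find it, take random $t_0,\ldots,t_n\in H^0(X,A)$ and put $z=(t_i/t_0)$. Multiply together $t_0$, the Jacobian section of $(t_0,\ldots,t_n)$, and random sections of very ample bundles $L_k\otimes A^i$. One further random section of a very ample bundle turns the product into a section of a power of $A$. A given point lies on its zero set with probability zero. By Fubini's theorem, this zero set almost surely carries no mass of $R$.

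Using the frames, we regard sections as functions on $X_0$. Let $u_k$ be the weight of $h_k$, and let $u_{k,j}$ be its convolution with $\chi_{\eps_j}$ in the coordinates $z$. By (P), there are $c_0,C_0>0$ such that $u_{k,j}$ is smooth and psh on $\{\tau_0<\eps_j^{-c_0}\}$, and $u_{k,j}\le C_0\log\tau_0$ there. By \eqref{e:conv},
\[
R_j:=dd^cu_{1,j}\wedge\ldots\wedge dd^cu_{m,j}\longrightarrow R\quad\text{on }X_0.
\]

Fix a compact set $K\subset X_0$. Convolutions of a psh function are convex in $\log\eps$. Enlarging $C_0$, we thus have $u_{k,j}\ge-C_0\Lambda_j$ on $K$. The sub-mean value inequality for $\log|\Phi_k|$ and Lemma \ref{L:Berg}(c) give, for every $q$,
\begin{equation}\label{e:lower}
\tfrac1q\log|\Phi_k|\le u_{k,j}+\tfrac nq\Lambda_j+C_q\quad\text{on }K.
\end{equation}

For an algebraic set $Z$ and $a>0$, let $Z^a$ denote the sequence of sets $Z_j^a=\{x\in K:\dist(x,Z)\le\eps_j^a\}$. Let $Y$ be irreducible and $0<a\le1$. An \emph{$a$-cell of $Y$} is a sequence
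\[
Y^a\setminus Z^\eta,\qquad\text{where }Z\not\supset Y\text{ is algebraic and }\eta>0.
\]
A cell shrinks when $Z$ grows or $\eta$ decreases. For every $\theta>0$ there is an $a$-cell of $Y$ on which, for large $j$,
\begin{equation}\label{e:theta}
u_{k,j}\ge-\theta\Lambda_j\quad\text{for all }k\notin J(Y).
\end{equation}
Indeed, apply \eqref{e:lower} with an auxiliary value $q>2n/\theta$. For $k\notin J(Y)$ the corresponding base locus does not contain $Y$, by Lemma \ref{L:Berg}(b). So \L ojasiewicz's inequality gives \eqref{e:theta} for small $\eta$.

Fix a free ultrafilter $\Uc$ on $\mathbb N$. For a sequence $\mathcal B=(\mathcal B_j)$ of Borel subsets of $K$, put
\[
R(\mathcal B)=\lim_{\Uc}\one_{\mathcal B_j}R_j,\qquad\fm(\mathcal B)=\|R(\mathcal B)\|.
\]
Both are finitely additive in $\mathcal B$, and $\fm$ is bounded.

\begin{lemma}\label{L:cover}
For every $\kappa>0$ there are a finite set $\Yc$ of irreducible subvarieties of $X$ and $a\in(0,1]$ with the following property. For any choice of $a$-cells $\mathcal B_Y$ of the $Y\in\Yc$, we have $\fm\big(K\setminus\bigcup_Y\mathcal B_Y\big)\le\kappa$.
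\end{lemma}

\begin{proof}
We prove a stronger statement by noetherian induction on the algebraic set $V$. For every $\kappa$ there are $\Yc$ and $a$ such that $\fm(V^{a'}\setminus\bigcup_Y\mathcal B_Y)\le\kappa$ for all $a'>0$ and all choices of cells. The lemma is the case $V=X$. The property persists when $a$ decreases or $\Yc$ grows, and it is trivial for $V=\emptyset$. So it suffices to treat irreducible $V$.

Since $\fm$ is bounded, there is $a$ with $\fm(V^{a'}\setminus V^a)\le\kappa/3$ for all $a'$. Let $M$ be the supremum of $\fm(V_1^{a_1})$ over all algebraic sets $V_1\subsetneq V$ and all $a_1>0$. Choose $V_0\subsetneq V$ and $a_0$ with $\fm(V_0^{a_0})\ge M-\kappa/3$. Apply the induction hypothesis to $V_0$ and $\kappa/3$. Add $V$ to the resulting family, and use the smaller of the two exponents as $a$.

Let $\mathcal B_V=V^a\setminus Z^\eta$ be any cell of $V$, and put $V_1=V_0\cup(V\cap Z)\subsetneq V$. By \L ojasiewicz's separation inequality there is $a_1\le a_0$ such that $V^a\cap Z^\eta\subset V_1^{a_1}$ for large $j$. Hence
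\[
V^{a'}\setminus\mathcal B_V\subset(V^{a'}\setminus V^a)\cup(V_1^{a_1}\setminus V_0^{a_0})\cup V_0^{a_0}.
\]
Each of the first two sequences on the right has $\fm\le\kappa/3$. The third is covered by the other cells, up to a sequence with $\fm\le\kappa/3$.
\end{proof}

Subvarieties along which too few currents are singular can be ignored.

\begin{lemma}\label{L:deficient}
If $\#J(Y)<\codim Y$, then $Y$ has $a$-cells $\mathcal B$ with $\fm(\mathcal B)$ arbitrarily small.
\end{lemma}

\begin{proof}
Let $0<\theta<C_0$ and take a cell $\mathcal B$ satisfying \eqref{e:theta}. Put $N_k=2C_0\Lambda_j$ for $k\in J(Y)$, and $N_k=2\theta\Lambda_j$ otherwise. Let $C_1=C_0+4C_0/c_0$ and
\[
\phi_k=\max(u_{k,j}-C_1\log\tau_0,\ -N_k).
\]
This function equals $-N_k$ where $\tau_0\ge\eps_j^{-c_0/2}$. So it extends to a continuous $\omega'$-psh function on $X$ with values in $[-N_k,0]$, where $\omega'=C_1dd^c\log\tau_0|_{X_0}$ is a constant multiple of $\omega$. For large $j$ we have $\bigwedge_k(\omega'+dd^c\phi_k)=R_j$ near $\mathcal B_j$.

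Let $\mathfrak y$ be a tuple of sections of $A^e$ generating the ideal of $Y$, with $|\mathfrak y|_A\le\min(1,\dist(\cdot,Y))$. Put $\psi=\max(\log|\mathfrak y|_A,-\Lambda_j)$. Then
\[
a\Lambda_j\,\|\one_{\mathcal B_j}R_j\|\le\int_X(-\psi)\bigwedge_{k=1}^m(\omega'+dd^c\phi_k)\wedge\omega^{n-m}.
\]
We remove the terms $dd^c\phi_k$ with $k\notin J(Y)$ one at a time. If $S$ is the product of the other factors, then
\[
\int(-\psi)\,dd^c\phi_k\wedge S=\int(-\phi_k)\,dd^c\psi\wedge S\le N_k\int(e\omega+dd^c\psi)\wedge S\le C\theta\Lambda_j .
\]

What remains is the integral of $-\psi$ against the trace measure of $\bigwedge_{k\in J(Y)}(\omega'+dd^c\phi_k)$. This positive closed current has bounded mass and bidimension $(s,s)$ with $s>\dim Y$. The $t$-neighborhood of $Y$ is covered by $O(t^{-2\dim Y})$ balls of radius $2t$. By Lelong's monotonicity formula each ball has mass $O(t^{2s})$, so the neighborhood has mass $O(t^2)$. Since $-\psi\le C(1+|\log\dist(\cdot,Y)|)$, the remaining integral is bounded uniformly in $j$. Thus $\fm(\mathcal B)\le C\theta/a$, with $C$ independent of $\theta$.
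\end{proof}

\section{Domination by complete intersections}\label{S:proof}

We keep the notation of Section \ref{S:loc}. The remaining subvarieties are handled by the following result.

\begin{proposition}\label{P:balanced}
Let $Y\not\subset H_0$ be irreducible with $\#J(Y)=\codim Y$. Let $a\in(0,1]$, and let $\kappa\in(0,1)$ be rational. For every large $q$, the variety $Y$ is balanced, and for every choice of $Y^\circ$ it has an $a$-cell $\mathcal B$ with
\[
R(\mathcal B)\in(1+\kappa)^{m+1}q^{-m}\mu_Y\,\Kc(Y^\circ).
\]
\end{proposition}

We first show that this completes the proof of our results.

\begin{proof}[Proof of Theorem \ref{T:dom}]
Choose $K\subset X_0$ so that $R$ has mass at most $\kappa$ outside the interior of $K$. Take $\Yc$ and $a$ from Lemma \ref{L:cover}. We discard the $Y\subset H_0$, since their cells are empty for large $j$. For the $Y$ with $\#J(Y)<\codim Y$, Lemma \ref{L:deficient} gives cells of total mass at most $\kappa$.

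By \eqref{L}, the remaining members of $\Yc$ satisfy $\#J(Y)=\codim Y$. Call this family $\Yc'$. For large $q$, define the $Y^\circ$ by \eqref{e:Ycirc} applied to $\Yc'$, and take the cells $\mathcal B_Y$ of Proposition \ref{P:balanced}. Since $R_j\to R$ on the interior of $K$,
\[
R\le\sum_{Y\in\Yc'}R(\mathcal B_Y)+R',\qquad R'\ge0,\quad\|R'\|\le3\kappa.
\]
By Proposition \ref{P:glue}, the sum is at most $(1+\kappa)^{m+1}S$ for a current $S$ of the required kind.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:balanced}]
Let $\nu>0$ be a lower bound for the numbers $\nu(T_k,Y)$, $k\in J(Y)$, and let $q>4n/(\kappa\nu a)$. By Lemma \ref{L:Berg}(b), $Y\subset Z_k$ exactly when $k\in J(Y)$. So $Y$ is balanced, and we use the notation $J,I,c,r$ of Section \ref{S:alg}. Choose $f_k\in E_k^l$, $k\in J$, with
\[
\mult_Y(\mathbf f)\le(1+\kappa)\,l^c\mu_Y .
\]

Choose regular functions $\zeta=(z',w):X_0\to\C^{n-c}\times\C^c$ which are local coordinates at some point of $Y$, with $w|_Y=0$. Choose a hypersurface $H=\{s_H=0\}$, $s_H\in H^0(X,A^e)$, which does not contain $Y$, and let $\tau$ be as in Section \ref{S:loc}. We require that $H$ contain $H_0$, $Y\setminus Y^\circ$ and the $Z_k$, $k\in I$. We also require that, on $X\setminus H$, the map $\zeta$ be \'etale and $\{w=0\}=\{\mathbf f=0\}=Y$.

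Put $\delta=b/(qe)$. For $k\in I$, the function
\begin{equation}\label{e:ell}
\ell_k:=\tfrac1q\log|\Phi_k|-\delta\log|s_H|=u_k+\beta_k+\delta\log\tau
\end{equation}
is a potential of $\Gamma_k/q$ on $X\setminus H$. It is $O(\log\tau)$, and its gradient is bounded by a power of $\tau$. Let $C_2$ be a constant as in (P) for $\zeta$, so large that $\ell_k$ varies by at most $1$ on each $D_x$.

We shall choose a small $\gamma>0$ and then a much smaller $\theta>0$. The constants $C$ below are independent of $\gamma$, $\theta$ and $j$. All assertions are for large $j$, and we write $\eps=\eps_j$ and $\Lambda=\Lambda_j$. Let $\mathcal B$ be an $a$-cell of $Y$ on which \eqref{e:theta} holds and $\tau\le\eps^{-\theta}$.

\smallskip
\emph{Step 1: a tube around $Y$.} Put
\[
U=\{y\in Y\setminus H:\tau(y)<\eps^{-\gamma}\},\qquad B=\{w\in\C^c:|w|<\eps^{2C_2\gamma}\}.
\]
Let $\Theta(y,w)$ be the point of $D_y$ with coordinates $(z'(y),w)$. The map $\Theta$ is locally biholomorphic on a Stein neighborhood of $\overline U\times\overline B$. By (P), the $z$-ball of radius $\eps$ about $\Theta(y,w)$ has $\zeta$-diameter at most $\eps^{1-C\gamma}$. For small $\gamma$ it therefore lies in $D_y$. So $v_k=u_{k,j}\circ\Theta$ is smooth and psh, and $v_k(y,w)$ is a mean of values of $u_k$ on $D_y$. In particular $v_k\le C\gamma\Lambda$.

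For $x$ near $\mathcal B_j$ we have $|w(x)|\le C\eps^a$. Let $\varrho(x)\in Y$ be the point of $D_x$ with coordinates $(z'(x),0)$. Assume that $2C_2\gamma<a$ and $\theta<\gamma$. Then $\iota=(\varrho,w)$ is holomorphic near $\mathcal B_j$, with $\Theta\circ\iota=\mathrm{id}$ and $\iota(\mathcal B_j)\Subset U\times B$. Hence
\begin{equation}\label{e:push}
\varrho_*(\one_{\mathcal B_j}R_j)=\pr_*\big(\one_{\iota(\mathcal B_j)}\,dd^cv_1\wedge\ldots\wedge dd^cv_m\big).
\end{equation}

\smallskip
\emph{Step 2: the factors $k\in I$.} By \eqref{e:ell} and Lemma \ref{L:Berg}(a),
\[
v_k(y,w)\le\ell_k(y)-\delta\log\tau(y)+C.
\]
Put $\ell_k'(y)=\ell_k(y)-\delta\gamma\Lambda/2$. Then $v_k<\ell'_k$ wherever $\tau(y)\ge\eps^{-3\gamma/4}$. On $\iota(\mathcal B_j)$, \eqref{e:theta} gives $v_k-\ell_k'\ge(\delta\gamma/2-C\theta)\Lambda\ge1$ if $\theta$ is small. So Lemma \ref{L:transfer} applies to $v_k$ and $\ell'_k$, and $\iota(\mathcal B_j)$ is relatively compact in the corresponding set $G$.

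\smallskip
\emph{Step 3: the factors $k\in J$.} We approximate their product by cycles that are proper over $U$ and have nearly minimal degree. If $c=0$, we simply take the cycle $U$ and put $G'=U$.

Let $c\ge1$. Put $\alpha=(1+\kappa)/(ql)$ and
\[
\psi_k=\alpha\log|f_k\circ\Theta|+C_3\gamma\Lambda .
\]
The Nullstellensatz gives $|w|^C\le\tau^C|\mathbf f|$ at the points of $X\setminus H$ where $|w|\le1$. We can thus choose $C_3$, independently of $\gamma$, such that
\begin{equation}\label{e:bdry}
\max_{k\in J}(\psi_k-v_k)\ge1\quad\text{on }\overline U\times\partial B.
\end{equation}
The Lelong numbers of $u_k$ along $Y$ are at least $\nu$, so $u_{k,j}\le-\nu a\Lambda+C$ on $\mathcal B_j$. Combining this with $|f_k|\le C|\Phi_k|^l$ and \eqref{e:lower}, we obtain on $\iota(\mathcal B_j)$
\[
\psi_k-v_k\le\kappa v_k+\tfrac{2n}q\Lambda+C_3\gamma\Lambda+C\le\big(-\kappa\nu a+\tfrac{2n}q+C_3\gamma\big)\Lambda+C .
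\]
By the choice of $q$, this tends to $-\infty$ if $\gamma$ is small. Thus $\iota(\mathcal B_j)$ is relatively compact in $G'=\{v_k>\psi_k\text{ for all }k\in J\}\subset U\times B$.

Now fix $j$. Bremermann's theorem \cite{Br} says that a continuous psh function on a pseudoconvex domain is a locally uniform limit of functions $\frac1p\max_{i\le M}\log|\phi_i|$ with $\phi_i$ holomorphic. It extends to Stein manifolds by a holomorphic retraction. Choose such approximants $\frac1p\max_{i\le M}\log|\phi_{k,i}|$ of $v_k$ on $\overline U\times\overline B$. Replacing the $\phi_{k,i}$ by powers, we arrange that $p\alpha$ is an integer and that $(\log M)/p\to0$. For parameters $|t_{k,i}|\le1$ put
\[
\phi_k^t=\exp(pC_3\gamma\Lambda)\,(f_k\circ\Theta)^{p\alpha}+\sum_it_{k,i}\phi_{k,i},\qquad k\in J.
\]
By \eqref{e:bdry}, for large $p$ these functions have no common zero on $\overline U\times\partial B$. So their zero set has compact, hence finite, fibres over $U$. It defines a cycle $W^t$ of codimension $c$, proper over $U$. By Rouch\'e's theorem, the degree of $W^t$ equals that of $W^0$, namely
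\[
D=(p\alpha)^c\mult_Y(\mathbf f)\le(1+\kappa)^{c+1}p^cq^{-c}\mu_Y .
\]

Average over the torus $|t_{k,i}|=1$. By Jensen's formula, the mean of $\log|\phi_k^t|$ is at least $\max_i\log|\phi_{k,i}|$. With the trivial upper bound, this shows that the mean of $\frac1p\log|\phi_k^t|$ tends to $v_k$ uniformly on $G'$. These means are bounded there, so Fubini's theorem can be applied one factor at a time. By the Bedford--Taylor convergence theorem, the mean of $p^{-c}[W^t]$ tends to $\bigwedge_{k\in J}dd^cv_k$ on $G'$. Each such mean is a limit of finite averages, and a sum of $i$ cycles $W^t$ has degree $iD$.

Apply Lemma \ref{L:transfer} to these sums. Replace $\one_G$ by a continuous function with values in $[0,1]$, compactly supported in $G\cap G'$ and equal to $1$ on $\iota(\mathcal B_j)$, and pass to the limit. Since $c+r=m$, \eqref{e:push} gives
\begin{equation}\label{e:inK}
\varrho_*(\one_{\mathcal B_j}R_j)\in(1+\kappa)^{m+1}q^{-m}\mu_Y\,\Kc(Y^\circ).
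\end{equation}

\smallskip
\emph{Step 4: removing the retraction.} The set on the right of \eqref{e:inK} is closed and independent of $j$. It therefore suffices to prove that $\int_{\mathcal B_j}R_j\wedge(\Psi-\varrho^*\Psi)\to0$ for every smooth $(n-m,n-m)$-form $\Psi$ on $X$.

Let $x\in\mathcal B_j$. In the coordinates $\zeta$, the coefficients of $\Psi$ and their first derivatives are $O(\eps^{-C\theta})$ on $D_x$. Also $\varrho(z',w)=(z',0)$. So $\Psi-\varrho^*\Psi$ is a sum of terms of two kinds. Those of the first kind have coefficients $O(\eps^{a-C\theta})$. Those of the second kind have coefficients $O(\eps^{-C\theta})$ and contain some $dw_i$ or $d\overline w_i$; they occur only if $m<n$.

The functions $(|w|^2+\eps^{2a})^{1/2}$ are psh on $X_0$ and locally uniformly bounded. On $\mathcal B_j$ their $dd^c$ dominates $C^{-1}\eps^{-a}dd^c|w|^2$. The $R_j$ have bounded mass near $K$, so the Chern--Levine--Nirenberg inequality gives
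\[
\int_{\mathcal B_j}R_j\wedge dd^c|w|^2\wedge\omega^{n-m-1}\le C\eps^a .
\]
Use this with (P) and the Cauchy--Schwarz inequality for the terms of the second kind. We obtain
\[
\Big|\int_{\mathcal B_j}R_j\wedge(\Psi-\varrho^*\Psi)\Big|\le C\,\|\Psi\|_{\mathscr C^1}\,\eps^{a/2-C\theta},
\]
which tends to zero if $\theta$ is small enough.
\end{proof}

\end{document}
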